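\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\calO}{\mathcal O}
\newcommand{\Ks}{K^{\rm sep}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Drinfeld Modules and the Adelic Conjecture of Ghioca and Scanlon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a Drinfeld module of special characteristic over a global function field $K$, and let $\Gamma\subset K^g$ be a finitely generated submodule stable under the centre of $\End(\phi)$. We show that, for any closed subvariety $X\subset\Ga^g$, the set $X(K)\cap\Gamma$ is dense in the intersection of $X$ with the adelic closure of $\Gamma$. This is the equality conjectured by Ghioca and Scanlon. The stability hypothesis cannot be dropped, but it is unnecessary over finitely generated fields of higher transcendence degree. In generic characteristic we prove the equality for unions of cosets and for modules of rank one.
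\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a function field of characteristic $p$ and let $A=\F_p[t]$. A Drinfeld module $\phi$ over $K$ is given by an additive polynomial $\phi_t\in K[x]$ of degree greater than $1$, which makes $K^g$ into an $A$-module. It has \emph{generic characteristic} if $\phi_t'(0)$ is transcendental over $\F_p$, and \emph{special characteristic} if $\phi_t'(0)=0$. (Drinfeld modules over other coefficient rings take one of these forms on restriction to a suitable subring.) Let $\A$ be the ring of adeles of $K$ with respect to a cofinite set of places $\Omega$. For a finitely generated submodule $\Gamma\subset K^g$ and a closed subvariety $X\subset\Ga^g$, one may ask whether congruences determine $X(K)\cap\Gamma$, in the sense that
\begin{equation}\label{eq:main}
X(\A)\cap\overline\Gamma=\overline{X(K)\cap\Gamma}\,,
\end{equation}
the closures being taken in $\A^g$.

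For tori this question goes back to Skolem. For abelian varieties it is tied to the Brauer-Manin obstruction, and it was studied over function fields by Poonen and Voloch \cite{PV} and by Creutz \cite{Creutz}. Ghioca and Scanlon \cite{GS} took it up for Drinfeld modules over finitely generated fields of transcendence degree at least $2$. In generic characteristic they showed that $\Gamma$ is discrete. In special characteristic they proved \eqref{eq:main} under four hypotheses: $\phi$ is not isotrivial, $\phi[t^\infty](\Ks)$ is finite, $\Gamma$ is saturated in $K^g$, and $X$ contains no translate of a positive dimensional algebraic subgroup. These force $X(K)\cap\Gamma$ to be finite. In the remark closing \cite[Section 2]{GS} they conjecture \eqref{eq:main} for arbitrary $X$ and $\Gamma$, and they raise the isotrivial case and the case of generic characteristic over a global field.

We prove their conjecture over the fields they consider, where it turns out to follow from a specialization argument. The substantial case is that of a global field, where $\overline\Gamma$ is usually uncountable, and most of the paper is devoted to it.

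\subsection{Statement of the main results}

\begin{Theorem}\label{thm:1}
Let $\phi$ be a Drinfeld module of special characteristic over a global function field $K$ and let $\Gamma\subset K^g$ be a finitely generated submodule. Assume that either
\begin{enumerate}
\item $\phi[t^\infty](\Ks)$ is finite, or
\item $\Gamma$ is stable under the centre of $\End(\phi)$.
\end{enumerate}
Then \eqref{eq:main} holds for every closed subvariety $X\subset\Ga^g$.
\end{Theorem}

Isotrivial modules are allowed. Every $\Gamma$ satisfies (2) when $\End(\phi)=A$, and in general every $\Gamma$ lies in a module satisfying (2) over a finite extension of $K$. Some hypothesis is needed.

\begin{Theorem}\label{thm:2}
Let $p\ge5$, let $K=\F_{p^2}(\theta)$ and let $\Omega$ be the set of places where $\theta$ is integral. There are Drinfeld modules of special characteristic over $K$, both isotrivial and nonisotrivial, for which \eqref{eq:main} fails with $X$ a line in $\Ga^2$.
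\end{Theorem}

In the setting of \cite{GS} all four of the hypotheses above can be removed.

\begin{Theorem}\label{thm:3}
Let $K$ be the function field of a smooth projective geometrically integral variety $V$ of positive dimension over a finitely generated field of characteristic $p$, and let $\Omega$ be a cofinite set of prime divisors of $V$. Assume $K$ is not a global field. If $\phi$ has special characteristic, then every finitely generated submodule $\Gamma\subset K^g$ is discrete in $\A^g$. Hence $X(\A)\cap\overline\Gamma=X(K)\cap\Gamma$ for all $X$.
\end{Theorem}

Generic characteristic over a global field is the counterpart of the number field case for abelian varieties. We do not settle it in general, but we prove the following. A \emph{coset} is a translate of a smooth connected subgroup of $\Ga^g$ stable under $\phi_t$.

\begin{Theorem}\label{thm:4}
Let $\phi$ have generic characteristic over a global function field $K$, with $\phi_t'(0)$ integral at all $v\in\Omega$. Then \eqref{eq:main} holds if either
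\begin{enumerate}
\item $X$ is geometrically a finite union of cosets (for instance, $X$ is finite), or
\item a submodule of finite index in $\Gamma$ lies in $(\End_K(\phi)\gamma)^g$ for some $\gamma\in K$.
\end{enumerate}
\end{Theorem}

For multiplicative results in rank one, compare \cite{BBL} and \cite{Sun}.

\subsection{A substitute for Frobenius}
The obstacle identified in \cite{GS} is the need to know that subgroups meeting $\Gamma$ densely are periodic under $\phi_t$. We replace $\phi_t$ by an endomorphism $f$ which is induced on its periodic points by an element of the Galois group. For isotrivial modules $f$ is Frobenius. Otherwise it is supplied by the work of Pink \cite{PinkII} and Devic and Pink \cite{DP}. We show that $f$ always satisfies hypothesis (1) of Theorem~\ref{thm:1}. In the nonisotrivial case we then prove that each adelic point in question lies on a finite union of translates of $f$-periodic subgroups contained in $X$. This is an adelic form of Ghioca's Mordell-Lang theorem \cite{Ghioca}, and its proof uses no model theory. The statement is false in the isotrivial case, where we use an auxiliary polynomial instead.

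\subsection{Outline}
Section~\ref{sec:not} reduces \eqref{eq:main} to a Hasse principle, and Section~\ref{sec:central} constructs $f$. Sections~\ref{sec:kummer} and~\ref{sec:cosets} prove the Hasse principle for unions of cosets. Sections~\ref{sec:AML} and~\ref{sec:const} treat the nonisotrivial and isotrivial cases. The four theorems are proved in Section~\ref{sec:proofs}.

\section{Notation}\label{sec:not}

Unless stated otherwise $K$ is a global function field. Put $L=\Ks$ and $G_K=\Gal(L/K)$. For a place $v$ we have the completion $K_v$, which is separable over $K$, its ring of integers $\calO_v$ and its residue field $\F_v$. We write $\tau(x)=x^p$, let additive polynomials act coordinatewise on $\Ga^g$, and often write $ax$ for $\phi_a(x)$ when $a\in A$. The ring $\End(\phi)$ of endomorphisms over $\overline K$ is a finite $A$-module without zero divisors, and its elements are defined over $L$. See \cite[Chapter 4]{Goss} for these and other basic facts.

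Let $h$ be the Weil height and $d=\deg\phi_t$. The canonical height $\hat h(x)=\lim d^{-n}h(t^nx)$ is subadditive and satisfies $\hat h=h+O(1)$ and $\hat h(ax)=d^{\deg a}\hat h(x)$ \cite{Denis}. The next lemma is well known \cite{Poonen}.

\begin{Lemma}\label{lem:sat}
Let $K$ be finitely generated over $\F_p$. The saturation in $K$ of a finitely generated submodule $M\subset K$ is finitely generated.
\end{Lemma}

\begin{proof}
Take heights on a normal projective model of $K$ over $\F_p$, so that subsets of $K$ of bounded height are finite. Let the $m_i$ generate $M$ and suppose $ax=\sum a_im_i$ with $a\neq0$. Changing $x$ by an element of $M$, we may assume $\deg a_i<\deg a$. Then $\hat h(x)\le\sum\hat h(m_i)$.
\end{proof}

For a finitely generated $A$-module $M$ let $\widehat M=\varprojlim M/aM=M\otimes_A\widehat A$. This functor is exact, and $M\to\widehat M$ is injective. If $M\subset K^g$, then $\phi_t$ and $M$ are integral at all but finitely many $v$. At those places every $P\in\widehat M$ has an image $P_v\in\calO_v^g$.

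We call $(X,\Gamma)$ \emph{locally soluble} if some $P\in\widehat\Gamma$ has $P_v\in X(K_v)$ for all but finitely many $v$. This persists on extending $K$ or replacing $t$ by a power. If $(X,\Gamma)$ is locally soluble and $\Gamma'\subset\Gamma$ is a submodule of finite index, then $(X-\gamma,\Gamma')$ is locally soluble for some $\gamma\in\Gamma$.

\begin{Lemma}\label{lem:red}
Assume $\phi_t'(0)$ is integral at all $v\in\Omega$. Let $P\in X(\A)\cap\overline\Gamma$ and let $U\subset\A^g$ be a neighbourhood of $0$. There exist $\gamma\in\Gamma$ and a submodule $\Gamma_1\subset\Gamma$ such that $(X-\gamma,\Gamma_1)$ is locally soluble, $\gamma+\Gamma_1\subset P+U$, and every element of $\End_K(\phi)$ preserving $\Gamma$ preserves $\Gamma_1$.
\end{Lemma}

\begin{proof}
Small discs about $0$ in $K_v$ are stable under $\phi_t$, as is $\calO_v$ for almost all $v$. So the compact open submodules form a basis of neighbourhoods of $0$ in $\A^g$. As $\End_K(\phi)$ is finite over $A$, we can choose one of them, $U_1\subset U$, stable under $\End_K(\phi)$. Take $\gamma\in\Gamma\cap(P+U_1)$ and $\Gamma_1=\Gamma\cap U_1$. Then $P-\gamma$ lies in $\overline{\Gamma_1}$, which is the image of $\widehat{\Gamma_1}$ in the profinite module $U_1$.
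\end{proof}

To prove \eqref{eq:main} it therefore suffices to show that these locally soluble pairs have a global point.

\section{Central Drinfeld modules}\label{sec:central}

\begin{Definition}
A Drinfeld module $\phi$ of special characteristic over $K$ is \emph{central} if
\begin{enumerate}
\item[(C1)] some $\sigma\in G_K$ acts on the prime to $t$ torsion as $\phi_{t^n}$ for some $n\ge1$, and
\item[(C2)] $\phi[t^\infty](L)$ is finite.
\end{enumerate}
\end{Definition}

The prime to $t$ torsion points are the periodic points of $\phi_t$, and they lie in $L$. Centrality is preserved by finite separable extensions of $K$ and by replacing $t$ with a power. In this section we prove the following.

\begin{Proposition}\label{prop:central}
Let $\phi$ have special characteristic. After a finite separable extension of $K$ there are a Drinfeld module $\psi$ isogenous to $\phi$ and an element $f$ of the centre of $\End(\psi)$ such that the Drinfeld module $t\mapsto f$ is central, and $f$ is either a power of $\tau$ or not a monomial. If $\phi[t^\infty](L)$ is finite, then $f$ can be taken to be an iterate of $\psi_t$.
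\end{Proposition}

\subsection{Results of Pink and Devic}
By a coefficient ring we mean the ring of elements of a global function field which are regular away from one place.

\begin{Theorem}[{\cite[Theorem 1.2]{PinkII}, \cite[Theorem 1.2(b)]{DP}}]\label{thm:pink}
Let $A'$ be a coefficient ring and $\psi$ a nonisotrivial Drinfeld $A'$-module of special characteristic over $K$ with endomorphism ring $A'$.
\begin{enumerate}
\item There is a coefficient ring $B\subset A'$ such that $S=\End(\psi|B)$ has centre $B$ and contains $\End(\psi|C)$ for every coefficient ring $C\subset A'$.
\item Let $\mathfrak q$ be the characteristic of $\psi|B$. There is a generator $b\in B$ of a positive power of $\mathfrak q$ such that some element of $G_K$ acts as $\psi_b$ on all prime to $\mathfrak q$ torsion points of $\psi|B$.
\end{enumerate}
\end{Theorem}

By (1), the theorem of Devic and Pink applies to $\psi|B$. It shows that the adelic image of $G_K$ is commensurable with a group containing any given generator of a positive power of $\mathfrak q$, which gives (2).

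\subsection{Separable torsion}
In the next two lemmas $f\in K[x]$ is a nonzero additive polynomial with $f'(0)=0$, and $W_0$ is the group of elements of $L$ killed by an iterate of $f$.

\begin{Lemma}\label{lem:disc}
For every place $v$ there is a disc $D_v=\{x\in\overline{K_v}:|x|<r_v\}$ with $f(D_v)\subset D_v$ and $W_0\cap D_v=0$. One can take $r_v=1$ for almost all $v$.
\end{Lemma}

\begin{proof}
If $f$ is integral at $v$ and its lowest coefficient is a unit, take $r_v=1$. In general, rescale $x$ over a finite extension $E/K_v$ so that $f$ is integral and has a unit coefficient. Let $p^\eta$ be the least exponent occurring in $f$, and $p^{\eta'}$ the least one with a unit coefficient. Let $D$ be the open unit disc. It is enough to show that $W_0\cap D$ is finite.

If it is not, K\"onig's lemma gives $w_n\in W_0\cap D$ with $w_0=0\ne w_1$ and $f(w_{n+1})=w_n$. We have $v(w_{n+1})\le v(w_n)/p$, and $v(f(x))=p^{\eta'}v(x)$ when $v(x)$ is small and positive. So the ramification index of $E(w_n)/E$ is at least a positive constant times $p^{\eta'n}$. But $w_n$ is separable over $E$, and its conjugates are among the $p^{(\eta'-\eta)n}$ distinct zeros of $f^n$ in $D$. As $\eta\ge1$, this is impossible for large $n$.
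\end{proof}

The next proof follows the pattern of Tate's proof of the isogeny theorem over finite fields.

\begin{Lemma}\label{lem:tate}
If $W_0$ is infinite, there are a Drinfeld module $t\mapsto f^*$ isogenous to $t\mapsto f$ and a separable endomorphism $s$ of it whose kernel is nonzero and killed by an iterate of $f^*$.
\end{Lemma}

\begin{proof}
Since $\ker f$ is finite, the maximal divisible $\F_p[f]$-submodule $W\subset W_0$ is nonzero. The finite Galois stable groups $W_n=W\cap\ker f^n$, $n\ge1$, increase strictly. Put
\[
u_n(x)=x\prod_{0\ne w\in W_n}(1-x/w)\in K[x].
\]
As $f(W_n)\subset W_n$, we have $u_nf=f_nu_n$ for an additive $f_n\in K[x]$ of the same degree as $f$. By Lemma~\ref{lem:disc} and the Newton polygon, $u_n$ maps $D_v$ bijectively onto itself. Hence $f_n(D_v)\subset D_v$, and so the coefficient $c$ of $x^{p^i}$ in $f_n$ satisfies $|c|_v\le r_v^{1-p^i}$ for all $v$. This leaves finitely many possibilities for $f_n$. Choose $n>m$ with $f_n=f_m=:f^*$ and write $u_n=su_m$. Then $sf^*=f^*s$ and $\ker s=u_m(W_n)$.
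\end{proof}

\subsection{The proof of Proposition~\ref{prop:central}}
\begin{proof}
Let $A'$ be the normalization of a maximal commutative subring of $\End(\phi)$. After a finite separable extension, $\phi$ is isogenous to the restriction of a Drinfeld $A'$-module $\psi$ \cite[Section 4.7]{Goss}. By maximality, the endomorphism ring of $\psi$ as an $A'$-module is $A'$.

Suppose $\psi$ is isotrivial. Rescaling over a separable extension, we may assume that $\psi$ and all endomorphisms of $\psi|A$ are defined over a finite subfield $\F_{p^m}$ of $K$. Then $f=\tau^m$ is central in $\End(\psi|A)$ and satisfies (C1) and (C2). It equals $\psi_b$ for some $b\in A'$.

Otherwise take $f=\psi_b$ as in Theorem~\ref{thm:pink}. It is central in $S\supset\End(\psi|A)$ and satisfies (C1). It is not a monomial, since everything commuting with a power of $\tau$ has constant coefficients. Suppose (C2) fails and take $f^*,s$ as in Lemma~\ref{lem:tate}. Let $R$ be the endomorphism ring of $f^*$, with $b$ acting as $f^*$. Since $\End(\psi|\F_p[b])=S$, the algebra $R\otimes_{\F_p[b]}\F_p(b)$ is central simple over the fraction field of $B$. As $b$ has just one zero in that field, $R\otimes_{\F_p[b]}\F_p((b))$ is simple. Its natural map to the skew field $\overline K((\tau))$ is therefore injective. So $\F_p[b,s]\otimes_{\F_p[b]}\F_p[[b]]$ is a domain, hence local, and $b$ lies in only one maximal ideal of $\F_p[b,s]$. However, the inseparable elements form a maximal ideal containing $b$ but not $s$. The annihilator of $\ker s$ is a proper ideal containing $s$ and a power of $b$. This contradiction proves (C2).

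Let $\mathfrak p\subset A'$ be the characteristic of $\psi$. For any other prime of $A'$, the corresponding primary torsion of $\psi$ is an infinite subset of $L$. So (C2) shows that $b$ generates a power of $\mathfrak p$. If $\phi[t^\infty](L)$ is finite, the same is true of $t$. As $A'^\times$ is finite, we then have $t^i=b^j$ for some $i,j\ge1$, and we replace $f$ by $f^j$.
\end{proof}

\section{Profinite completions}\label{sec:kummer}

In this section and the next, $\phi$ is central or has generic characteristic. The following is the analogue of \cite[Proposition 3.1]{Creutz}, which builds on \cite[Section 3]{Stoll}. The device of making each of $r$ Kummer classes take more than $r$ values comes from there. The treatment of the $t$-part is as in \cite{PV,GS}. A central Galois element is also used to control Kummer theory in \cite{PinkKummer}.

\begin{Proposition}\label{prop:nonzero}
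Let $M\subset K^g$ be a finitely generated submodule and let $P_1,\dots,P_r$ be nonzero elements of $\widehat M$. The places $v$ with $P_{j,v}\ne0$ for all $j$ include a set of positive Dirichlet density.
\end{Proposition}

\begin{proof}
Replacing each $P_j$ by a nonzero coordinate and using Lemma~\ref{lem:sat}, we may assume that $g=1$ and that $M$ is saturated in $K$. If $P_j\in M_{\rm tors}$, then $P_{j,v}\neq0$ for all $v$ and we can discard $P_j$. Each remaining $P_j$ has a nontorsion $\ell$-adic component for some prime $\ell$ of $A$.

Suppose $\phi$ is central and $P_{j,v}=0$ for some $v$. Let $t^e$ kill $\phi[t^\infty](L)$, and for $n\geq e$ choose $m\in M$ congruent to $P_j$ modulo $t^n$. Then $m=t^nx$ for some $x\in K_v$, and $x$ is separable over $K$. Its conjugates differ by elements of $\phi[t^\infty](L)$, so $t^ex$ lies in $K$, hence in $M$. Thus $t^eP_j\in t^n\widehat M$ for all $n$, and the $t$-adic component of $P_j$ is torsion. So in the central case we can also discard those $P_j$ whose $t$-adic component is nontorsion.

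There is now an $a\in A$ with $\phi_a$ separable such that each $P_j$ has nontorsion image in $\varprojlim M/a^nM$. Some $\sigma\in G_K$ acts on $\phi[a^\infty]$ as a nonconstant element $b\in A$. In the central case this is (C1). In generic characteristic the image of $G_K$ contains an open subgroup of the centralizer of $\End(\phi)$ in the automorphism group of the $a$-adic Tate module \cite{PinkMT}, so we can take $b=1+a^k$ with $k$ large.

Let $K_n=K(\phi[a^n])$ and consider the $A$-linear Kummer map
\[
\kappa:M/a^nM\hookrightarrow H^1(K,\phi[a^n])\longrightarrow\Hom(G_{K_n},\phi[a^n]).
\]
The first arrow is injective since $M$ is saturated. As $\sigma$ is central in $\Gal(K_n/K)$, Sah's lemma shows that $b-1$ kills $H^1(K_n/K,\phi[a^n])$, and therefore $\ker\kappa$. The homomorphism $\kappa(P_j)$ is $G_K$-equivariant, so its image is stable under $b$. If this image has at most $r$ elements it is killed by $b^r(b^{r!}-1)$, and then
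\[
(b-1)b^r(b^{r!}-1)P_j\in a^n\widehat M.
\]
This fails for all $j$ when $n$ is large. For such an $n$ the kernels of the $\kappa(P_j)$ have index greater than $r$, so some $\rho\in G_{K_n}$ lies in none of them.

Choose $m_j\in M$ congruent to $P_j$ modulo $a^n$. Then $\rho$ fixes no root of any of the separable polynomials $\phi_{a^n}(x)-m_j$. By Chebotarev's theorem, for a positive density of $v$ none of them has a root in $K_v$. At these places all $P_{j,v}$ are nonzero.
\end{proof}

\section{Unions of cosets}\label{sec:cosets}

\begin{Lemma}\label{lem:lambda}
Let $H\subset\Ga^g$ be a smooth connected subgroup over $K$ stable under $\phi_t$. There is an $A$-linear endomorphism $\lambda$ of $\Ga^g$ over $K$ such that $H(\overline K)$ has finite index in $(\ker\lambda)(\overline K)$.
\end{Lemma}

\begin{proof}
Choose a coordinate projection $\pi:\Ga^g\to\Ga^k$ whose restriction to $H$ is \'etale. The kernel of $\pi|_H$ is a finite \'etale $A$-module, so it is killed by some $a\neq0$. Hence $a|_H=\beta\pi|_H$ for an $A$-linear $\beta:\Ga^k\to H$. Then $\lambda=a-\beta\pi$ satisfies $H\subset\ker\lambda\subset a^{-1}H$.
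\end{proof}

We apply Proposition~\ref{prop:nonzero} as in \cite[Lemma 4.1]{Creutz}.

\begin{Proposition}\label{prop:cosets}
Let $Y=\bigcup_{j=1}^r(c_j+H_j)$ with $c_j\in K^g$ and $H_j$ as in Lemma~\ref{lem:lambda}. If $(Y,\Gamma)$ is locally soluble, then $Y(K)\cap\Gamma\ne\emptyset$.
\end{Proposition}

\begin{proof}
Let $M$ be generated by $\Gamma$ and the $c_j$, and choose $\lambda_j$ as in the lemma. Fix $P\in\widehat\Gamma$ and a cofinite set of places at which all these data are integral and $P_v\in Y(K_v)$. Discard any coset containing none of these $P_v$.

At each of these places one of the elements $\lambda_j(P-c_j)$ of the completion of $\sum\lambda_j(M)$ vanishes. By Proposition~\ref{prop:nonzero}, $\lambda_j(P-c_j)=0$ for some $j$. By exactness $P-c_j$ lies in the completion of $M\cap\ker\lambda_j$, in which $M_0=M\cap H_j(K)$ has finite index. So $P-c_j\in m+\widehat{M_0}$ for some $m\in M$. At a place where $P_v\in c_j+H_j$ we see that $m\in H_j$, so $P-c_j\in\widehat{M_0}$. Thus $c_j$ vanishes in the completion of $M/(\Gamma+M_0)$, whence $c_j\in\Gamma+M_0$.
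\end{proof}

\section{Adelic Mordell-Lang}\label{sec:AML}

In this section $\phi$ has special characteristic and $f=\phi_t$. Given $P\in\widehat\Gamma$, choose $\gamma_n\in\Gamma$ congruent to $P$ modulo $t^n$.

\begin{Definition}
An irreducible closed subvariety $Y\subset\Ga^g$ over $L$ is \emph{$P$-dense} if $Y(L)\cap(\gamma_n+f^n(L^g))$ is Zariski dense in $Y$ for every $n$.
\end{Definition}

This does not depend on the choice of the $\gamma_n$. Such a $Y$ is geometrically integral. The use of these conditions goes back to Abramovich and Voloch \cite{AV}.

\begin{Lemma}\label{lem:descent}
Let $P\in\widehat\Gamma$. There is a closed subvariety $Y\subset X$ over $K$ whose irreducible components over $L$ are $P$-dense, such that $P_v\in X(K_v)$ implies $P_v\in Y(K_v)$.
\end{Lemma}

\begin{proof}
The Zariski closures $X_n$ of the sets $X(L)\cap(\gamma_n+f^n(L^g))$ are defined over $K$ and decrease. Let $Y$ be their eventual value. Its components are $P$-dense. Suppose $P_v\in X(K_v)$ and write $P_v=\gamma_n+f^n(z)$ with $z\in K_v^g$. As $K(z)/K$ is separable, the $L$-points are dense in the smallest $K$-subvariety $Z$ containing $z$. Since $\gamma_n+f^n(Z)\subset X$, it follows that $\gamma_n+f^n(Z)\subset X_n$.
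\end{proof}

\begin{Theorem}\label{thm:AML}
Suppose $\phi$ is central and $f$ is not a monomial. Then every $P$-dense variety is a translate of a smooth connected subgroup stable under an iterate of $f$.
\end{Theorem}

As in R\"ossler's proof of Mordell-Lang \cite{Rossler}, we lift points from a special fibre to produce many torsion points on a translate. We conclude with a homothety and a degree count, in the manner of Lang and Hindry \cite{Hindry}.

\subsection{Invariant subvarieties and periodic points}

\begin{Lemma}\label{lem:inv}
Suppose $f$ is not a monomial. An irreducible closed $Y\subset\Ga^g$ over an algebraically closed field with $f(Y)=Y$ is a translate of a connected $f$-stable subgroup.
\end{Lemma}

\begin{proof}
Let $k=\dim Y$ and write $f^n=s_n\tau^{\eta n}$ with $s_n$ separable. The number of zeros of $f$ is $e=d/p^\eta>1$. The projection formula on $(\mathbb P^1)^g$ shows that $f^n:Y\to Y$ has degree $d^{nk}$. As $\tau^{\eta n}$ has degree $p^{\eta nk}$ on $Y$, the map $s_n:\tau^{\eta n}(Y)\to Y$ has degree $e^{nk}$. Since $s_n$ is a Galois \'etale covering of $\Ga^g$, this is the order of the stabilizer of $\tau^{\eta n}(Y)$ in $\ker s_n$. So the stabilizer $H$ of $Y$ contains $e^{nk}$ points of $\ker f^n$. Projecting $H$ with finite kernel onto $\dim H$ coordinates shows that this number is $O(e^{n\dim H})$. Hence $\dim H=k$, and $Y$ is a translate of $H^0$, which must be $f$-stable.
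\end{proof}

\begin{Lemma}\label{lem:periodic}
Let $\bar f$ be an additive polynomial of degree greater than $1$ over $\overline\F_p$. Let $D_n\subset\overline\F_p^{\,g}$, $n\geq0$, be irreducible closed subvarieties containing $0$, with $\bar f(D_{n+1})=D_n$ and with $D_0$ smooth at $0$. Then the initial terms $z_0$ of the periodic sequences $(z_n)\in\varprojlim D_n$ are Zariski dense in $D_0$.
\end{Lemma}

\begin{proof}
The map $\bar f^n$ is a homeomorphism followed by an \'etale map. So a point above a smooth point of $D_0$ lies on only one component of $\bar f^{-n}(D_0)$. Choose a finite field $\F_q$ over which $\bar f$, $D_0$ and all zeros of $\bar f$ are defined, and let $F$ be its Frobenius. Then $D_n$, being the component through $0$, is defined over $\F_q$. Note that a backward orbit of $\bar f$ contained in a finite set is periodic.

Let $T=\varprojlim\ker\bar f^n$ be the group of backward orbits in $\overline\F_p^{\,g}$ starting at $0$. It is free of finite rank over $\F_p[[t]]$, with $t$ acting as $\bar f$. The endomorphism $N=F-1$ is injective on $T$, and $NT\subset tT$. So $T/NT$ is finite and $T$ is finitely generated over $\F_p[[N]]$. The closed subgroup
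\[
T'=\{w\in T: D_n+w_n=D_n\text{ for all }n\}
\]
is an $\F_p[[N]]$-submodule. Hence $NT'$ is open in $T'$, and it contains $\{w\in T':w_j=0\}$ for some $j$. If $p\nmid m$, then $F^m-1$ is $N$ times a unit of $\F_p[[N]]$.

Let $p\nmid m$ and let $z_j\in D_j(\F_{q^m})$ lie above a smooth point of $D_0$. Extend it to $z\in\varprojlim D_n$ and put $w=F^mz-z$. Then $w_j=0$. Both $D_n+w_n$ and $D_n$ are components of $\bar f^{-n}(D_0)$ through $F^mz_n$, so $w\in T'$. Thus $w=(F^m-1)w'$ with $w'\in T'$. The sequence $z-w'\in\varprojlim D_n$ is fixed by $F^m$, hence periodic, and it begins with $z_0$. By the Lang-Weil estimate such points $z_j$ are dense in $D_j$ as $m$ varies.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:AML}}
\begin{proof}
Let $Y$ be $P$-dense of dimension $k$. Extending $K$ separably, assume that $Y$ is defined over $K$ and has a smooth point $y\in Y(K)$. Choose a place $v$ at which $\Gamma$ and $y$ are integral and all nonzero coefficients of $f$ are units. Let $\calO=\overline\F_p[[\pi]]$ be the completed maximal unramified extension of $\calO_v$, with fraction field $E$, and embed $L$ in $\overline E$. Let $\mathcal Y$ be the closure of $Y_E$ in affine space over $\calO$. Write $f^n=s_n\tau^{\eta n}$, with $s_n$ finite \'etale over $\calO_v$, and put $Q_n=p^{\eta n}$. Consider the Zariski closed sets
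\[
Z_n=\{z\in\overline\F_p^{\,g}:\gamma_n+f^n(z)\in\mathcal Y(\calO/\pi^{Q_n})\}.
\]
Write $\gamma_{n+1}=\gamma_n+f^n(\delta_n)$ with $\delta_n\in\Gamma$, and let bars denote reduction modulo $\pi$. Since $f^n(\pi\calO)\subset\pi^{Q_n}\calO$, the rule $z\mapsto\bar f(z)+\bar\delta_n$ defines a finite map $Z_{n+1}\to Z_n$. For the same reason every $z\in\varprojlim Z_n$ gives a point
\[
y(z)=\lim_n\,(\gamma_n+f^n(z_n))\in\mathcal Y(\calO).
\]

We claim that $\dim Z_n=k$. Certainly $\dim Z_n\le\dim Z_0=k$. By $P$-density there is an irreducible $V$ over $L$, with dense $L$-points, such that $\gamma_n+f^n(V)=Y$. Put $Q=Q_n$. The Frobenius twist $V^{(Q)}=\tau^{\eta n}(V)$ is a component of $s_n^{-1}(Y-\gamma_n)$, so it contains a point above $y-\gamma_n$. That point is integral and unramified at $v$, and it lies on no other component. Hence $V$ is stable under inertia and is defined over $E$. The special fibre of its closure over $\calO$ is nonempty, so it has dimension $k$.

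Let $I\subset\calO[T_1,\dots,T_g]$ be the ideal of this closure. For $J\in I$ let $J^{(Q)}$ be obtained by raising the coefficients to the power $Q$. The $J^{(Q)}$ define a flat $\calO$-scheme whose generic fibre $V^{(Q)}$ is reduced, because $V$ is geometrically reduced. They therefore generate the ideal of all polynomials over $\calO$ vanishing on $V^{(Q)}$. This ideal contains $G(\gamma_n+s_n(T))$ for every $G$ vanishing on $\mathcal Y$. If $z$ lies in the special fibre of $V$, then $J^{(Q)}(z^Q)=J(z)^Q\in\pi^Q\calO$ for all $J\in I$. Hence $G(\gamma_n+f^n(z))\in\pi^Q\calO$, that is, $z\in Z_n$. This proves the claim.

By K\"onig's lemma there are $k$-dimensional components $C_n\subset Z_n$ with $C_{n+1}$ mapping onto $C_n$. Choose $c\in\varprojlim C_n$ with $c_0$ smooth on $C_0$. Lemma~\ref{lem:periodic} applies to $D_n=C_n-c_n$. If $z\in\varprojlim D_n$ has period $m$, then
\[
y(c+z)-y(c)=\lim_n f^n(z_n)
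\]
is fixed by $f^m$ and reduces to $z_0$. So $Y'=Y_E-y(c)$ contains a set $\Pi$ of integral periodic points whose reductions are dense in $D_0$. As $\dim D_0=k$, the set $\Pi$ is dense in $Y'$.

Since $\Pi\subset L^g$, the variety $Y'$ is defined over a finite separable extension of $K$. By (C1), some element of $G_K$ preserves $Y'$ and acts on $\Pi$ as an iterate $f^e$. Thus $f^e(Y')=Y'$. By Lemma~\ref{lem:inv}, $Y'$ is a translate of an $f^e$-stable subgroup, which is necessarily $Y-y$.
\end{proof}

\section{The constant case}\label{sec:const}

In this section $\phi_t=F$ is the map $x\mapsto x^q$, where $q$ is a power of $p$.

\begin{Theorem}\label{thm:const}
If $(X,\Gamma)$ is locally soluble, then $X(K)\cap\Gamma\ne\emptyset$.
\end{Theorem}

\subsection{Translates of constant varieties}
Descent arguments of the following kind are familiar from the isotrivial Mordell-Lang theorem \cite{MS,GhiocaIso}.

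\begin{Lemma}\label{lem:const}
Let $P\in\widehat\Gamma$ and let $Y$ be $P$-dense. There are $c\in L^g$ and $m\ge1$ such that, for every multiple $n$ of $m$, we have $(F^n-1)c\in\Gamma$ and $F^n$ permutes $(Y-c)(\overline K)$.
\end{Lemma}

\begin{proof}
We may assume that $Y$ is defined over $K$ and that $\gamma_n=\sum_{i<n}F^i\delta_i$, with the $\delta_i$ in a finite subset of $\Gamma$. Then $h(\gamma_n)=O(q^n)$. The variety $Y_n=F^{-n}(Y-\gamma_n)$ is Galois stable and has dense $L$-points, so it is defined over $K$.

Let $Y$ be cut out in degree at most $D$. Measure the height of these varieties by that of their spaces of equations of degree at most $D$, viewed as points of a Grassmannian. Then $q^nh(Y_n)=h(Y-\gamma_n)=O(q^n)$. So there are only finitely many distinct $Y_n$, say $Y_i=Y_{i+m}$. This gives $Y_i=\delta+F^m(Y_i)$ for some $\delta\in\Gamma$. Choose $c'\in L^g$ with $c'=\delta+F^mc'$. Then $F^m$ permutes the points of $Y_i-c'$, and $c=\gamma_i+F^ic'$ has the required properties.
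\end{proof}

\subsection{An auxiliary polynomial}
The next lemma is an instance of Stepanov's method. See \cite{CZ} for related bounds on greatest common divisors of units. Let $\calO\subset K$ be the ring of $S$-integers, for a finite nonempty set of places $S$.

\begin{Lemma}\label{lem:gcd}
Let $W\subset\Ga^N$ be irreducible over $K$. Let $w_n\in W(K)\cap\calO^N$, for $n$ in an infinite set of positive integers, satisfy the following.
\begin{enumerate}
\item $h(w_n)=O(q^n)$.
\item Each proper closed subset of $W$ contains $w_n$ for only finitely many $n$.
\item For each $k$, the class of $w_n$ modulo $F^k(\calO^N)$ is eventually constant.
\end{enumerate}
Let $I\subset\calO[T_1,\dots,T_N]$ be an ideal whose zero set over $K$ is empty or has dimension at most $\dim W-2$. Let $\Sigma_n$ be the set of $v\notin S$ such that $I$ vanishes at $w_n$ modulo $v$. Then $\sum_{v\in\Sigma_n}\deg v=o(q^n)$.
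\end{Lemma}

\begin{proof}
If the zero set is empty, then $I\cap\calO\neq0$ and the sum is bounded. Otherwise let $e=\dim W$. For $B\geq1$, the polynomials of degree at most $B$ span a subspace of $K[T]/IK[T]$ of dimension at most $CB^{e-2}$, where $C$ depends only on $I$.

Fix $M=q^k$ and $w\in\calO^N$ with $w_n-w\in F^k(\calO^N)$ for large $n$. Let $K_0\subset K$ be the subfield of $M$th powers, so that $[K:K_0]=M$. The polynomials $G\in K_0[T]$ of degree at most $B$ with $G(T-w)\in IK[T]$ form a $K_0$-subspace of codimension at most $MCB^{e-2}$. Their $K$-span has the same codimension among the polynomials over $K$ of degree at most $B$. Those vanishing on $W-w$ have codimension at least $B^e/e!$. So if $B$ is the least integer exceeding $\sqrt{e!\,CM}$, some such $G$ does not vanish on $W-w$. Multiplying by an $M$th power, we may assume that the coefficients of $G$ are $M$th powers in $\calO$ and that $G(T-w)\in I$.

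For large $n$, the element $G(w_n-w)$ is then a nonzero $M$th power in $\calO$, and it vanishes at every $v\in\Sigma_n$. Therefore
\[
M\sum_{v\in\Sigma_n}\deg v\le h(G(w_n-w))\le Bh(w_n)+O_M(1).
\]
Hence $\limsup_n q^{-n}\sum_{v\in\Sigma_n}\deg v=O(M^{-1/2})$. Now let $M\to\infty$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:const}}
\begin{proof}
Let $P\in\widehat\Gamma$ have $P_v\in X(K_v)$ for almost all $v$. By Lemma~\ref{lem:descent} we may assume that all components of $X$ over $L$ are $P$-dense. Let $n$ run through the factorials. Reducing the coefficients of $P$ modulo $t^n-1$ gives $z_n\in\Gamma$ with
\[
z_n\equiv P\bmod (F^n-1)\widehat\Gamma\qquad\text{and}\qquad h(z_n)=O(q^n).
\]
Fix a nonconstant $\theta\in K$ and put $w_n=(\theta^{q^n},z_n)$. Pass to a subsequence along which $z_n$ converges in $\widehat\Gamma$, to $P'$ say. Let $W$ be minimal among the closed subsets over $L$ containing infinitely many $w_n$, and keep only those $w_n$ which lie in $W$. Then $W$ is irreducible and defined over $K$, and it is $(0,P')$-dense for the module $0\times\Gamma$. Conditions (1)--(3) of Lemma~\ref{lem:gcd} hold once $S$ is large enough.

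Apply Lemma~\ref{lem:const} to $W$. The first coordinate of the resulting translation lies in $\F_{q^m}$, so it can be replaced by $0$. We obtain $c\in L^g$ such that, for all large $n$ in our sequence, $(F^n-1)c\in\Gamma$ and $F^n$ permutes the points of $W-(0,c)$. Put
\[
y_n=c+F^{-n}(z_n-c)\in\overline K^g.
\]
Then $(\theta,y_n)\in W$ and $F^ny_n=z_n+(F^n-1)c\in\Gamma$. Passing to a subsequence, assume that all $y_n$ lie on one irreducible component $V$ of the fibre of $W$ over $\theta$. The first coordinate is not constant on $W$, so $\dim V<\dim W$.

We claim that $V\subset X$. Extend $K$ so that $c$ and $V$ are defined over it. Enlarge $S$ so that $\theta$, $c$, $\Gamma$ and chosen equations for $V$ and $X$ are $S$-integral, and so that $P_v\in X(K_v)$ for $v\notin S$. Let $I\subset\calO[T_0,\dots,T_g]$ be generated by these equations and $T_0-\theta$. If $V\not\subset X$, then $I$ satisfies the hypothesis of Lemma~\ref{lem:gcd}. Now let $v\notin S$ have $\F_v\subset\F_{q^n}$. Modulo any place above $v$ we have
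\[
\theta^{q^n}\equiv\theta,\qquad z_n\equiv P_v\in X,\qquad z_n\equiv y_n\in V.
\]
So $v\in\Sigma_n$. By the Weil bound the degrees of these places sum to $(1+o(1))q^n$. This contradicts Lemma~\ref{lem:gcd} and proves the claim.

Fix $n$ and let $Y$ be a component of $X$ containing $y_n$. Take $c_Y$ and $m_Y$ for $Y$ as in Lemma~\ref{lem:const}, and let $N\ge n$ be a multiple of $m_Y$. The point
\[
c_Y+F^N(y_n-c_Y)=F^Ny_n-(F^N-1)c_Y
\]
lies both on $Y$ and in $\Gamma$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
We may assume $\Gamma$ is infinite, so that every endomorphism preserving it is defined over $K$. By Lemma~\ref{lem:red} it suffices to show that $X(K)\cap\Gamma\neq\emptyset$ when $(X,\Gamma)$ is locally soluble. For this we are free to extend $K$ separably.

Suppose first that $\phi$ is central and that $\phi_t$ is either a power of $\tau$ or not a monomial. In the first case apply Theorem~\ref{thm:const}. In the second case apply Lemma~\ref{lem:descent} and Theorem~\ref{thm:AML}. After extending $K$ and replacing $t$ by a power, they give a finite union of cosets $Y\subset X$ with $(Y,\Gamma)$ locally soluble. We conclude by Proposition~\ref{prop:cosets}.

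In general take $\psi$ and $f$ as in Proposition~\ref{prop:central}, and isogenies $u:\psi\to\phi$ and $u':\phi\to\psi$ with $uu'=\phi_a$, $a\ne0$. Each $uf^iu'$ lies in the centre of $\End(\phi)$, and in case (1) it lies in $\phi(A)$. So in both cases it preserves $\Gamma$. Let $R=\F_p[\psi_t,f]$ and $\Gamma'=R\cdot u'(\Gamma)$. Then $a\Gamma\subset u(\Gamma')\subset\Gamma$. Hence, for some $\gamma\in\Gamma$, the pair $(u^{-1}(X-\gamma),\Gamma')$ is locally soluble for $\psi$. The domain $R$ is finite over both $\F_p[\psi_t]$ and $\F_p[f]$. So $\Gamma'$ is finitely generated over each of these rings, with the same completion. The pair is therefore locally soluble for the central module $t\mapsto f$. By the previous paragraph there is a $\gamma'\in\Gamma'$ with $\gamma+u(\gamma')\in X(K)\cap\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
We start from a line of the kind used by Ghioca \cite{Ghioca} to exhibit subgroups which are not submodules. Let $c\in\{1,\theta\}$ and let $\psi$ be the Drinfeld $\F_p[T]$-module with $\psi_T=c\tau+\tau^3$. Choose $\lambda\in\F_{p^2}^\times$ with $\lambda^p=-\lambda$. Then $\psi_{a(T)}(\lambda x)=\lambda\psi_{a(-T)}(x)$. Put
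\[
u=T(T-1)^2(T+1),\qquad\phi_t=\psi_u,\qquad\Gamma=A\theta\times A(\lambda\theta),\qquad X:\ y=\lambda x.
\]
The module $\phi$ is isotrivial exactly when $\psi$ is, that is, when $c=1$. The point $\theta$ is not torsion, as $\psi_{T^n}(\theta)$ has degree $p^{3n}$ in $\theta$.

The point $(\phi_a(\theta),\phi_b(\lambda\theta))$ lies on $X$ if and only if $a(u(T))=b(u(-T))$. This gives $a(0)=b(0)$. If $a$ and $b$ are nonconstant, let $i,j\ge1$ be the orders of vanishing of $a-a(0)$ and $b-b(0)$ at $0$. Comparing orders at $T=0$ and at $T=1$ gives $i=j$ and $2i=j$, which is absurd. Hence $X(K)\cap\Gamma=\F_p\cdot(\theta,\lambda\theta)$.

Since $u(T)$ and $u(-T)$ have the same roots, their $n!$-th powers converge to the same idempotent in the profinite completion of $\F_p[T]$. So $P=\lim t^{n!}(\theta,\lambda\theta)$ exists and lies in $X(\A)\cap\overline\Gamma$. Let $v$ be the place $\theta=1$. On the reduction of $\theta$ at $v$, the element $t$ acts as multiplication by $u(2)=6\ne0$, and $t$ is topologically nilpotent on the maximal ideal of $\calO_v$. So the first coordinate of $P_v$ is nonzero and is killed by $t^{p-1}-1$. It is therefore not in $\F_p\theta$, and $P\notin\overline{X(K)\cap\Gamma}$.
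\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
We use N\'eron's specialization argument \cite[Section 11.1]{Serre}. By Lemma~\ref{lem:sat}, $\Gamma\subset M^g$ for a finitely generated saturated $M\subset K$. The extension $N=K(\phi_{t-1}^{-1}(M))$ is finite Galois over $K$. Let $k$ be the ground field and $x_1,\dots,x_e$ a separating transcendence basis of $K/k$. The field $k_1=k(x_1,\dots,x_{e-1})$ is infinite and finitely generated, hence Hilbertian \cite[Chapter 13]{FJ}. So infinitely many places of $K/k_1$ are inert in $N$, and all but finitely many of these come from prime divisors of $V$. Choose such a $v\in\Omega$ at which $\phi_t$ and $M$ are integral and the nonzero elements of $M_{\rm tors}$ are units.

The submodule $M_0=\{m\in M:v(m)>0\}$ is finitely generated and torsion free. For $m\in M_0$, the series $x=-\sum_{i\ge0}t^im$ converges in $K_v$, with $v(x)>0$ and $(t-1)x=m$. Since $N\cap K_v=K$, we have $x\in K$, so $x\in M_0$. Thus $M_0=(t-1)M_0$, which forces $M_0=0$. So $\Gamma$ is a discrete, hence closed, subgroup of $\A^g$.
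\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
Both hypotheses survive translating $X$ and shrinking $\Gamma$. So by Lemma~\ref{lem:red} we need only find a global point when $(X,\Gamma)$ is locally soluble. In case (1), extend $K$ and apply Proposition~\ref{prop:cosets}.

In case (2) we may pass to a submodule of finite index. So assume that $\Gamma$ is free with basis $\gamma_1,\dots,\gamma_s\in(\End_K(\phi)\gamma)^g$. The case $s=0$ is trivial, so $\hat h(\gamma)>0$. Let $P=\sum a_i\gamma_i$, with $a_i\in\widehat A$, be a local solution, and fix finitely many equations $G$ for $X$. Choose a finite set $S$ outside which $\gamma$, $\End_K(\phi)$ and these equations are integral and $P_v\in X(K_v)$. Write $|a|=d^{\deg a}$. There are constants $C_1,C_2$ such that
\[
h\Bigl(G\Bigl(\sum b_i\gamma_i\Bigr)\Bigr)\le C_1\max_i|b_i|+C_2
\]
for all $b_i\in A$ and all our equations $G$. Fix an integer $C\geq1$ with $C_1d^{-C}<\hat h(\gamma)$, and let $D$ be the product of the nonzero elements of $A$ of degree at most $sC$.

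There are multiples $N_1$ of $D$ of arbitrarily large degree for which $v(N_1\gamma)$ is bounded above, uniformly for $v\in S$. Indeed, fix distinct $c_0,\dots,c_{\#S}\in A$. For any $N'\in A$ the elements $(N'+c_i)D\gamma$ have fixed nonzero differences. So each $v\in S$ excludes at most one value of $i$.

For such an $N_1$ choose $a_i'\in A$ congruent to $a_i$ modulo $N_1$. By linear algebra there is a nonzero $e\in A$ of degree at most $sC$ such that the coefficients of $t^{-1},\dots,t^{-C}$ vanish in each $ea_i'/N_1\in\F_p((1/t))$. Put $N=N_1/e\in A$ and let $b_i$ be the remainder of $a_i'$ modulo $N$. Then $|b_i|\le d^{-C}|N|$. As $e$ lies in a finite set, $v(N\gamma)$ is also bounded above for $v\in S$. Hence
\[
\sum_{v\notin S}v(N\gamma)\deg v\ge|N|\hat h(\gamma)-O(1).
\]
Let $y=\sum b_i\gamma_i$, so that $y-P\in N\widehat\Gamma$. The coordinates of elements of $N\Gamma$ are values of $S$-integral additive polynomials at $N\gamma$. So $v(G(y))\ge v(N\gamma)$ for all $v\notin S$. If $G(y)\ne0$, then
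\[
|N|\hat h(\gamma)-O(1)\le h(G(y))\le C_1d^{-C}|N|+C_2,
\]
which fails when $N_1$ has large degree. Thus $y\in X(K)\cap\Gamma$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AV} D. Abramovich and J. F. Voloch, \emph{Toward a proof of the Mordell-Lang conjecture in characteristic $p$}, Int. Math. Res. Not. (1992).
\bibitem{BBL} B. Bartolome, Yu. Bilu and F. Luca, \emph{On the exponential local-global principle}, Acta Arith. 159 (2013).
\bibitem{CZ} P. Corvaja and U. Zannier, \emph{Greatest common divisors of $u-1$, $v-1$ in positive characteristic and rational points on curves over finite fields}, J. Eur. Math. Soc. 15 (2013).
\bibitem{Creutz} B. Creutz, \emph{Adelic Mordell-Lang and the Brauer-Manin obstruction}, arXiv preprint (2025).
\bibitem{Denis} L. Denis, \emph{Hauteurs canoniques et modules de Drinfeld}, Math. Ann. 294 (1992).
\bibitem{DP} A. Devic and R. Pink, \emph{Adelic openness for Drinfeld modules in special characteristic}, J. Number Theory 132 (2012).
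\bibitem{FJ} M. Fried and M. Jarden, \emph{Field arithmetic}, 3rd ed., Springer, 2008.
\bibitem{Ghioca} D. Ghioca, \emph{The Mordell-Lang theorem for Drinfeld modules}, Int. Math. Res. Not. (2005).
\bibitem{GhiocaIso} D. Ghioca, \emph{The isotrivial case in the Mordell-Lang theorem}, Trans. Amer. Math. Soc. 360 (2008).
\bibitem{GS} D. Ghioca and T. Scanlon, \emph{Algebraic equations on the ad\`elic closure of a Drinfeld module}, Israel J. Math. 194 (2013). References are to arXiv:1012.1825.
\bibitem{Goss} D. Goss, \emph{Basic structures of function field arithmetic}, Springer, 1996.
\bibitem{Hindry} M. Hindry, \emph{Autour d'une conjecture de Serge Lang}, Invent. Math. 94 (1988).
\bibitem{MS} R. Moosa and T. Scanlon, \emph{$F$-structures and integral points on semiabelian varieties over finite fields}, Amer. J. Math. 126 (2004).
\bibitem{PinkMT} R. Pink, \emph{The Mumford-Tate conjecture for Drinfeld-modules}, Publ. Res. Inst. Math. Sci. 33 (1997).
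\bibitem{PinkII} R. Pink, \emph{The Galois representations associated to a Drinfeld module in special characteristic. II: Openness}, J. Number Theory 116 (2006).
\bibitem{PinkKummer} R. Pink, \emph{Kummer theory for Drinfeld modules}, Algebra Number Theory 10 (2016).
\bibitem{Poonen} B. Poonen, \emph{Local height functions and the Mordell-Weil theorem for Drinfeld modules}, Compositio Math. 97 (1995).
\bibitem{PV} B. Poonen and J. F. Voloch, \emph{The Brauer-Manin obstruction for subvarieties of abelian varieties over function fields}, Ann. of Math. 171 (2010).
\bibitem{Rossler} D. R\"ossler, \emph{On the Manin-Mumford and Mordell-Lang conjectures in positive characteristic}, Algebra Number Theory 7 (2013).
\bibitem{Serre} J.-P. Serre, \emph{Lectures on the Mordell-Weil theorem}, Vieweg, 1989.
\bibitem{Stoll} M. Stoll, \emph{Finite descent obstructions and rational points on curves}, Algebra Number Theory 1 (2007).
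\bibitem{Sun} C.-L. Sun, \emph{A local-global equality on every affine variety admitting points in an arbitrary rank-one subgroup of a global function field}, arXiv:1610.05921.
\end{thebibliography}
\end{document}
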